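\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\def\eps{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Vanishing gaps and generalized golden ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arrange in increasing order the values at $q>1$ of the polynomials with coefficients in $\set{0,1,\ldots,m}$. By theorems of Akiyama--Komornik and Feng, this sequence has arbitrarily small gaps exactly when $q<m+1$ and $q$ is not a Pisot number. For every $m\ne1,3,5,7$ we find the sharp threshold for the stronger property that the gaps tend to zero. If $q$ is not an algebraic integer, or if it has another conjugate of modulus at least $1+5/\sqrt q$, then the gaps tend to zero if and only if $q$ is less than the generalized golden ratio of the alphabet.
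\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For a real number $q>1$ and a positive integer $m$, let $0=x_0<x_1<\cdots$ be the elements of
\begin{equation*}
X^m(q):=\set{\sum_{i=0}^n s_iq^i\ :\ s_i\in\set{0,1,\ldots,m},\ n=0,1,\ldots}.
\end{equation*}
Erd\H os, Jo\'o and Komornik \cite{EJK,EK} asked when the quantities
\begin{equation*}
\ell^m(q):=\liminf_n\,(x_{n+1}-x_n)
\quad\text{and}\quad
L^m(q):=\limsup_n\,(x_{n+1}-x_n)
\end{equation*}
are zero. The first one is governed by the spectrum $Y^m(q):=X^m(q)-X^m(q)$, which consists of the values at $q$ of the integer polynomials of height at most $m$.

Akiyama and Komornik \cite[Theorem 1.1]{AK} proved that $Y^m(q)$ has an accumulation point exactly when $q<m+1$ and $q$ is not a Pisot number. Building on this, Feng \cite{Feng} obtained the equivalences
\begin{equation}\label{11}
\ell^m(q)=0\iff Y^m(q)\text{ is dense in }\RR\iff q<m+1\text{ and $q$ is not Pisot}.
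\end{equation}

The strongest property of this family, $L^m(q)=0$, has remained without such a characterization; finding one is part of the third open problem of \cite{AK}. Erd\H os and Komornik \cite{EK} showed that $L^m(q)>0$ if $q$ is a Pisot number or if $q\ge(m+\sqrt{m^2+4})/2$. Whether $L^m(q)=0$ in all other cases is recorded as an open question in \cite{Feng}; for $m=1$ this is a conjecture of Komornik. In the positive direction, $L^{3k}(q)=0$ for all non-Pisot numbers $q<k+1$ by \cite{AK}, and $L^m(q)=0$ if $q^2$ is a non-Pisot number less than $m+1$ by \cite{Feng}.

We show that the threshold is the \emph{generalized golden ratio}
\begin{equation*}
G_m:=\begin{cases}
k+1&\text{if $m=2k$,}\\
\bigl(k+1+\sqrt{k^2+6k+5}\bigr)/2&\text{if $m=2k+1$.}
\end{cases}
\end{equation*}
Baker \cite{Baker} found this number as the critical base for the existence of nontrivial unique expansions with the digits $0,\ldots,m$. For $m=2k+1$ it is the positive root of $q^2=(k+1)(q+1)$.

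Let us call $q>1$ \emph{almost Pisot} if it is an algebraic integer whose other conjugates have modulus less than $1+5/\sqrt q$. Our main result is the following.

\begin{theorem}\label{t11}
Let $m\ne1,3,5,7$, and assume that $q>1$ is not almost Pisot. Then $L^m(q)=0$ if and only if $q<G_m$.
\end{theorem}

The theorem applies in particular to every transcendental base and to every noninteger rational base. If $q>5$ is not almost Pisot, then it determines the least $m$ for which the gaps tend to zero: this is $2\lfloor q\rfloor-1$ if $q^2<\lfloor q\rfloor(q+1)$, and $2\lfloor q\rfloor$ otherwise.

We state the easy parts separately, because they hold more generally.

\begin{proposition}\label{p12}\mbox{}
\begin{itemize}
\item[(i)] For every $m$, if $q\ge G_m$, then $L^m(q)\ge1$.
\item[(ii)] If $m$ is even, then $L^m(q)=0$ if and only if $q<G_m$ and $q$ is not a Pisot number.
\end{itemize}
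\end{proposition}

Part (i) translates Baker's unique expansions into gaps. Since $G_m\le m$ for $m\ge2$, it answers the question recorded in \cite{Feng} in the negative for all these $m$. The sufficiency in (ii) is only a combination of \eqref{11} with an argument of \cite{EK,AK}. It uses the decomposition $X^{2k}(q)=X^k(q)+X^k(q)$, in which one summand supplies small differences and the other has bounded gaps.

The substance of Theorem \ref{t11} is therefore the range
\begin{equation}\label{12}
m=2k+1,\qquad k+1<q<G_m,
\end{equation}
whose length tends to $1$ as $m\to\infty$, and which for $k=0$ is the whole range of Komornik's conjecture. Here the digits cannot be shared between two summands in the above way. For example, the earlier methods give $L^9(q)=0$ for transcendental $q<5$, while the exact condition is $q<(5+3\sqrt5)/2\approx5.854$.

For $m=3,5,7$ we cover a large part of the range \eqref{12}.

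\begin{theorem}\label{t13}
Let $m=2k+1\ge3$. If $q>1$ is not an algebraic integer and
\begin{equation}\label{13}
q^3-(k+2)q^2+2q-(k+1)<0,
\end{equation}
then $L^m(q)=0$.
\end{theorem}

For $m=3,5,7$ this allows $q$ up to about $2.521$, $3.678$ and $4.756$, while $G_m$ is about $2.732$, $3.791$ and $4.828$.

The natural complete statement would be that Proposition \ref{p12} (ii) holds for every $m$. We do not prove it. For odd $m$ the countably many non-Pisot almost Pisot bases in \eqref{12} remain undecided, the cases $m=3,5,7$ are incomplete, and we obtain nothing new for $m=1$.

The proof has two parts. First we show that an expansion can be steered into any prescribed block of digits, although not at a prescribed time. Then we use such a block to create two expansions whose later digits differ by at most $k$. This leaves $k+2>q$ choices for each digit, so the pair can be continued as long as we wish, until it produces a small difference at the right time. The small differences are finally added up as in Drobot \cite{Drobot} and \cite{EJK}.

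Proposition \ref{p12} is proved in Section \ref{s2}, Theorem \ref{t11} in Sections \ref{s3} and \ref{s4}, and Theorem \ref{t13} in Section \ref{s5}. Section \ref{s6} contains some open problems.

\section{Proof of Proposition \ref{p12}}\label{s2}

(i) Write $X=X^m(q)$, so that $X=qX+\set{0,\ldots,m}$. We say that $x\in X$ has type $(g,g')$ if it is the only point of $X$ in $(x-g,x+g')$. In this case all points of $X$ in the interval
\begin{equation*}
(qx+m-qg,\ qx+qg')
\end{equation*}
belong to $qx+\ZZ$. The point $0$ has type $(g,g')$ whenever $0<g,g'\le1$.

Let $m=2k$ and $q\ge k+1$. If $x$ has type $(1,1)$, then so has $qx+k$.

Let $m=2k+1$ and $q\ge G_m$. Then $g:=(k+1)/q$ satisfies $g\le1$ and $g\le q-k-1$. If $x$ has type $(g,1)$, then $qx+k+1$ has type $(1,g)$. If $x$ has type $(1,g)$, then $qx+k$ has type $(g,1)$.

In both cases iteration gives arbitrarily large points of $X$ adjacent to a gap of length at least $1$.
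\medskip

(ii) The conditions are necessary by (i) and \eqref{11}. Conversely, let $m=2k$, let $q<k+1$ be a non-Pisot number, and fix $\eps>0$. By \eqref{11}, $Y^k(q)$ has arbitrarily small positive elements. Multiplying them by powers of $q$, we find $n\ge q/\eps$ integer polynomials $P_1,\ldots,P_n$ of height at most $k$, with disjoint sets of exponents, such that $\eps/q\le P_i(q)\le\eps$.

Let $-\xi$ be the value at $q$ of the sum of all their terms with negative coefficients. Then the numbers $\xi+P_1(q)+\cdots+P_i(q)$, $0\le i\le n$, belong to $X^k(q)$, and they cover a distance at least $1$ in steps at most $\eps$. All gaps of $X^k(q)$ are at most $1$ when $q\le k+1$ (\cite[Lemma 2.1]{EK}). Hence all gaps of $X^m(q)=X^k(q)+X^k(q)$ beyond $\xi$ are at most $\eps$.\qed

\section{Proof of Theorem \ref{t11}: branching paths}\label{s3}

By Proposition \ref{p12} and the inequality $L^{2k+1}(q)\le L^{2k}(q)$, it remains to prove that $L^m(q)=0$ in the range \eqref{12}. To prepare for Theorem \ref{t13} at the same time, we assume in this section and the next that \eqref{12} holds with $k\ge1$, and that
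\begin{equation}\label{31}
\text{$q$ is not an algebraic integer,\quad or\quad $k\ge4$ and $q$ is not almost Pisot.}
\end{equation}
Note that $2<q<k+2$.

We use two centered alphabets. For $M=m$ or $M=2k$ we put
\begin{equation*}
D_M:=\set{-\tfrac M2,-\tfrac M2+1,\ldots,\tfrac M2}
\quad\text{and}\quad
c=c_M:=\frac M{2(q-1)}>\frac12.
\end{equation*}
An \emph{$M$-path} is a finite or infinite real sequence $(y_n)$ whose \emph{digits} $qy_{n-1}-y_n$ belong to $D_M$. We omit $M$ when it is clear. The endpoints of the $n$-step paths starting at $y$ form the set
\begin{equation}\label{32}
R_n(y)=\set{q^n(y+c)-c-\sum_{i=0}^{n-1}s_iq^i\ :\ s_i\in\set{0,\ldots,M}}.
\end{equation}
Since $q<M+1$, every point of $I:=[-1/2,1/2]$ starts an infinite path in $I$, and every point of $[-c,c]$ starts an infinite path in $[-c,c]$.

A path has a \emph{detour} on the time interval $[s,t]$ with \emph{defect} $h$ if $y_t+h\in R_{t-s}(y_s)$. Digits in nonoverlapping time intervals may be changed independently. Hence, if a path has detours with defects $h_i$ on nonoverlapping intervals $[s_i,t_i]\subset[0,T]$, then
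\begin{equation}\label{33}
y_T+\sum_{i\in S}q^{T-t_i}h_i\in R_T(y_0)\quad\text{for every set $S$ of indices.}
\end{equation}

Next we fix $\sigma=\sigma_M$ with $\max\set{0,1-c}<\sigma<1/2$. We take
\begin{equation*}
\sigma_m:=\frac1{2(q+1)};
\end{equation*}
the required inequality $1-c_m<\sigma_m$ is equivalent to $q<G_m$. If $k\ge4$, then we take $\sigma_{2k}:=1/(q-1)$, which exceeds $1-c_{2k}=(q-k-1)/(q-1)$. (Another choice of $\sigma_{2k}$ will be made in Section \ref{s5}.) Put
\begin{equation*}
K:=[\sigma-1,1-\sigma]\quad\text{and}\quad\beta:=c-1+\sigma\in(0,1).
\end{equation*}
A path is \emph{admissible} if it stays in $K$. The \emph{children} of $x\in K$ are the points of $R_1(x)\cap K$, and $x$ is a \emph{fork} if it has two children. We call $x\in K$ \emph{inner} if $q\abs x<M/2+\sigma$, and \emph{outer} otherwise. The following lemma is a quantitative form of the branching found in \cite{Baker}.

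\begin{lemma}\label{l31}\mbox{}
\begin{itemize}
\item[(i)] An outer point $x$ has exactly one child. It has the sign of $x$, and its modulus is at most $\abs x-(q-1)\beta$.
\item[(ii)] An inner point has a child in every closed subinterval of $K$ of length $1$. Either it has two children $a>0>a-1$, or it has a single child, which lies in $(-\sigma,\sigma)$.
\item[(iii)] There is an integer $n_0$ such that every admissible path has an inner term among $y_0,\ldots,y_{n_0-1}$. If $n\ge n_0$ and none of $y_0,\ldots,y_{n-1}$ is a fork, then $\abs{y_n}<\sigma$.
\item[(iv)] If $M=m$, then one of $y_0,\ldots,y_{n_0}$ is a fork.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry let $x>0$. The least element of $R_1(x)$ is
\begin{equation*}
qx-M/2=x-(q-1)(c-x).
\end{equation*}
It lies between $\sigma$ and $x-(q-1)\beta$, and the other elements exceed $1$.

(ii) If $x$ is inner and $x'\in K$, then $\abs{qx-x'}<M/2+1$. Hence the children of $x$ are all the points of $K$ congruent to $qx-M/2$ modulo $1$. One of them, $x'$, lies in $I$. There is a second one, namely $x'-\operatorname{sgn}x'$, exactly when $\abs{x'}\ge\sigma$.

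(iii) The first assertion follows from (i). The second follows from (ii), because all points of $(-\sigma,\sigma)$ are inner by the inequality $\sigma<c$.

(iv) Otherwise, extending the path by one step if needed, we get two consecutive terms in $(-\sigma,\sigma)$. The corresponding digit has modulus less than $(q+1)\sigma=1/2$, but $D_m$ has no such element.
\end{proof}

We need branches that never meet again. Let us call $\gamma\in[-2,2]$ \emph{wild} if every sequence $\gamma_0=\gamma,\gamma_1,\ldots$ satisfying
\begin{equation}\label{34}
\abs{\gamma_n}\le2\quad\text{and}\quad q\gamma_{n-1}-\gamma_n\in\ZZ
\end{equation}
has pairwise distinct terms. All terms of such a sequence are then wild, and $0$ is not wild. Consequently, if two admissible paths differ by a wild number at some time, then they differ by a wild, and hence nonzero, number at all later times.

If $q$ is not an algebraic integer, then $\pm1$ are wild. Indeed, $\pm\gamma_n$ is then the value at $q$ of a monic integer polynomial of degree $n$. For algebraic integers we choose signs with the help of a conjugate, following an idea of \cite{EK,AK}.

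For $k\ge4$ we put
\begin{equation*}
\tau:=\min\set{3/q,1/2}\quad\text{and}\quad B:=[\tau-1,1-\tau],
\end{equation*}
so that $I\subset B\subset K$. For $x\in B$ we have $q\abs x\le\max\set{q-3,q/2}<k-1$. Therefore
\begin{equation}\label{35}
\text{every $x\in B$ is inner, and $\abs{qx-x'}<k$ for all $x'\in K$.}
\end{equation}

\begin{lemma}\label{l32}
Let $k\ge4$. There is an integer $r$ such that every fork starts two admissible $r$-step paths whose endpoints lie in $B$ and differ by a wild number. If $M=2k$, then their corresponding digits differ by at most $2k-1$.
\end{lemma}

\begin{proof}
Let $a_0>0>b_0=a_0-1$ be the children of the fork. We follow each of them up to the first inner point. By Lemma \ref{l31} this gives
\begin{equation*}
a_0>\cdots>a_i>0\quad\text{and}\quad b_0<\cdots<b_j<0\quad\text{with}\quad i,j<n_0.
\end{equation*}
By Lemma \ref{l31} (ii) and \eqref{35}, we may place each later term in whichever of the intervals $J:=[-\tau,1-\tau]$ and $-J$ we like; both lie in $B$. One of $a_0,b_0$ lies in $I$, so one of the two sequences lies entirely in $B$. The digits leading to $a_0$ and $b_0$ differ by $1$, and the assertion on the later digits follows from \eqref{35}.

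Put $d_n:=a_n-b_n$, so that $d_0=1$. If $q$ is not an algebraic integer, then all $d_n$ are wild, and we may take $r=n_0+1$.

Otherwise $q$ has a conjugate $p\ne q$ with $\abs p=1+\delta$ and $\delta\ge5/\sqrt q$. Set $z:=1/p$ and
\begin{equation*}
f:=\sum_{n=0}^ia_nz^n-\sum_{n=0}^jb_nz^n=\sum_{n\ge0}f_nz^n.
\end{equation*}
Since $1=f_0\ge f_1\ge\cdots\ge0$, we have $\abs{(1-z)f-1}\le\abs z$, whence
\begin{equation*}
\abs f\ge\frac{1-\abs z}{1+\abs z}=\frac\delta{2+\delta}.
\end{equation*}
Choose $w$ with $\abs w=1$ and $wf=\abs f$. For the terms at our disposal we take $a_n\in J$ and $b_n\in-J$ if $\Re(wz^n)\ge0$, and we make the opposite choice otherwise. Then
\begin{equation*}
\Re\Bigl(w\sum_{n=0}^\infty d_nz^n\Bigr)\ge\abs f-2\tau\sum_{n=1}^\infty\abs z^n\ge\frac\delta{2+\delta}-\frac{2\tau}\delta.
\end{equation*}
The right side does not depend on the fork. It is positive, because $\tau\le\sqrt{3/(2q)}$ and $\tau\le3/q$ give
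\begin{equation*}
\frac{2\tau}\delta+\frac{4\tau}{\delta^2}\le\frac{\sqrt6}5+\frac{12}{25}<1.
\end{equation*}

Let $\gamma\mapsto\gamma^*$ be the homomorphism of $\ZZ[q]$ sending $q$ to $p$. Since $qd_{n-1}-d_n$ is an integer, it equals $pd_{n-1}^*-d_n^*$. By induction,
\begin{equation*}
d_n^*-d_n=(p-q)p^{n-1}\sum_{t=0}^{n-1}d_tz^t.
\end{equation*}
As $\abs{d_t}\le2$, it follows that $\abs{d_n^*}\to\infty$ uniformly over all forks. Choose $r>n_0$ such that always $\abs{d_{r-1}^*}>2(q+1)/\delta$. The integers in \eqref{34} have modulus at most $2(q+1)$, so $\abs{\gamma_n^*}$ is strictly increasing along every sequence \eqref{34} starting at $d_{r-1}$. Thus $d_{r-1}$ is wild.
\end{proof}

We say that the \emph{forks split} (for the given $M$) if there is an integer $H$ with the following property. Every fork starts two admissible paths, each having at most $H$ steps and ending at a fork, whose terms of some common index differ by a wild number. A set is \emph{$\lambda$-dense} if it meets every closed subinterval of $[-c,c]$ of length $\lambda$.

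\begin{proposition}\label{p33}
Assume that the forks split, and let $x$ be a fork. For every $\lambda>0$ and every integer $l\ge0$ there is an $n$ such that $R_n(x),\ldots,R_{n+l}(x)$ are all $\lambda$-dense.
\end{proposition}

The proof collects the contributions of many disjoint blocks of digits at one scale. This is the idea of the variance summation method of Kittle and Kogler; see \cite{KK}. We only need an elementary counting version. The \emph{scale} of $h\ne0$ is the integer $\lfloor-\log_q\abs h\rfloor$. A point $v$ of a finite set $S\subset\RR$ \emph{sees} the scales of the numbers $v'-v$ with $v'\in S$, $v'\ne v$.

\begin{lemma}\label{l34}
Let $Q:=\lceil2q\rceil$. At most $Q^j$ points of $S$ see $j$ scales or fewer.
\end{lemma}

\begin{proof}
After deleting the other points we may assume that every point sees at most $j$ scales. The case $j=0$ is clear. Let $j\ge1$, and let $S$ have diameter $\Delta>0$. Divide $S$ into $Q$ parts of diameter at most $\Delta/(2q)$. Each point is at distance at least $\Delta/2$ from some point of $S$, and the scale of that distance does not occur within any part. By induction each part has at most $Q^{j-1}$ points.
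\end{proof}

\begin{proof}[Proof of Proposition \ref{p33}]
We fix the two paths belonging to each fork. Starting at $y_0=x$, we construct a random infinite admissible path in stages, choosing one of the two paths at the beginning of each stage by tossing a fair coin.
\medskip

\emph{Step 1: one block.} Consider a time interval $[s,s+n]$, and condition on the tosses made before time $s$. They determine $y_s$. Each of the next $\lfloor n/H\rfloor-1$ stages ends by time $s+n$. Different outcomes of these tosses give different values of $y_{s+n}$, because the first disagreement creates a wild difference. Hence every value of $y_{s+n}$ has conditional probability at most $2^{2-n/H}$.

Fix $\theta>0$ with $Q^{3\theta}<2^{1/H}$, and apply Lemma \ref{l34} to the set $S\subset R_n(y_s)\cap K$ of possible values. If $n$ is large, independently of $s$, then with probability at least $1/2$ the point $y_{s+n}$ sees more than $3\theta n$ scales. All scales are at least $-1$, so at least $\theta n$ of them are then at least $\theta n$. They are also bounded above by a number $F(n)$ depending only on $n$, because the differences are nonzero values at $q$ of integer polynomials of degree less than $n$ and height at most $M$.

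We say that the block $[s,s+n]$ \emph{serves} the time $T$ if the path has a detour on it whose defect has scale $T-s-n$, and this scale lies in $[\theta n,F(n)]$. We have shown that the expected number of times served by the block is at least $\theta n/2$. If the block serves $T$, then
\begin{equation}\label{36}
[s,s+n]\subset[T-n-F(n),\ T-\theta n].
\end{equation}

\emph{Step 2: many blocks.} Fix a positive integer $A$, and then an integer $\nu\ge8q^{A+1}/\theta$. Choose large integers $n_1<\cdots<n_\nu$ with
\begin{equation*}
\theta n_1\ge A\quad\text{and}\quad\theta n_{i+1}\ge n_i+F(n_i).
\end{equation*}
Let $N$ be a common multiple of the $n_i$ exceeding all $F(n_i)$. For each $i$ we divide $[0,N]$ into blocks of length $n_i$. The expected number of pairs formed by one of these blocks and a time it serves is at least $\nu\theta N/2$, and all served times lie in $[1,2N]$. Hence, for some path, some time $T$ is served by at least $\nu\theta/4\ge2q^{A+1}$ blocks. By \eqref{36} these blocks do not overlap, and they all end by the time $t:=T-A$.

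At time $t$, each of their detours contributes to \eqref{33} a term of modulus in $(q^{-A-1},q^{-A}]$. At least half of these terms have the same sign. Thus $R_t(x)$ contains a monotone sequence that starts at $y_t\in K$ and covers a distance at least $1$ in steps at most $q^{-A}$. In particular, there is an interval $U\subset[-c,c]$ of length $\beta$ all of whose closed subintervals of length $q^{-A}$ meet $R_t(x)$.
\medskip

\emph{Step 3: magnification.} Let $(v_j)$ be a path in $[-c,c]$ starting at the midpoint of $U$. By \eqref{32},
\begin{equation*}
R_{t+j}(x)\supset v_j+q^j\bigl(R_t(x)-v_0\bigr).
\end{equation*}
Let $j_0\ge0$ be the least integer with $q^{j_0}\beta\ge4c$. Then $R_{t+j}(x)$ is $q^{j-A}$-dense for all $j\ge j_0$. It remains to choose $A$ so large that $q^{j_0+l-A}\le\lambda$.
\end{proof}

\begin{lemma}\label{l35}
Let $M=m$. For every $\lambda>0$ and $l\ge0$ there is an integer $N_0$ with the following property: for every $y\in I$ there is an $n\le N_0$ such that $R_n(y),\ldots,R_{n+l}(y)$ are all $\lambda$-dense.
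\end{lemma}

\begin{proof}
Every fork starts two admissible paths of bounded length whose endpoints differ by a wild number. Indeed, one step suffices if $q$ is not an algebraic integer, and otherwise Lemma \ref{l32} applies. By Lemma \ref{l31} (iv), every point of $K$ leads to a fork in at most $n_0$ steps. Hence the forks split, and the conclusion of Proposition \ref{p33} holds for every $y\in I$.

Apply it with $\lambda/3$ in place of $\lambda$. Since $R_j(y')=R_j(y)+q^j(y'-y)$, the resulting $n$ works with $\lambda$ for all $y'$ near $y$. We conclude by the compactness of $I$.
\end{proof}

\section{Proof of Theorem \ref{t11}: small differences at prescribed times}\label{s4}

In this section $R_n$ and $c$ refer to $M=m$. We first show that a $2k$-path of any length can be realized as the difference of two $m$-paths, on an interval of starting points whose size does not depend on that length.

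\begin{lemma}\label{l41}
Let $u_0,\ldots,u_t$ be a $2k$-path, where $u_0$ is the value at $q$ of an integer polynomial of degree less than $s$ and height at most $m$. Then there is a closed interval $V\subset[-c,c]$ of length $q^{-s}$ such that for every $v\in V$ there is a $y'\in I$ with
\begin{equation*}
y',\ y'+u_t\in R_{s+t}(v).
\end{equation*}
\end{lemma}

\begin{proof}
We have $u_t=\sum_{i=1}^{s+t}e_iq^{s+t-i}$ with integers satisfying $\abs{e_i}\le m$ for $i\le s$ and $\abs{e_i}\le k$ for $i>s$. The set $E_i:=D_m\cap(D_m+e_i)$ consists of $m+1-\abs{e_i}$ consecutive digits. If an $m$-path has digits $d_i\in E_i$, then the digits $d_i-e_i$ define another $m$-path from the same point, whose endpoint is larger by $u_t$.

We construct intervals backwards, starting with $V_{s+t}:=I$. If $i>s$ and $V_i$ has length $1$, then $(V_i+E_i)/q$ is an interval of length at least $(k+2)/q>1$; let $V_{i-1}$ be a closed subinterval of length $1$. For $i\le s$ let $V_{i-1}:=(V_i+d_i)/q$ with some $d_i\in E_i$. All these intervals lie in $[-c,c]$, and $V:=V_0$ has the required property.
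\end{proof}

Recall that a set of integers is \emph{piecewise syndetic} if for some $l$ there are arbitrarily long intervals in which it meets every block of $l+1$ consecutive integers.

\begin{proposition}\label{p42}
Each of the following conditions implies that $L^m(q)=0$.
\begin{itemize}
\item[(a)] There is a $u_0\in Y^m(q)$ from which $2k$-paths lead to nonzero numbers arbitrarily close to $0$.
\item[(b)] For arbitrarily large integers $b$ there is an infinite $2k$-path $(u_t)$ with $u_0\in Y^m(q)$ such that $\set{t\ :\ q^{-b-2}<u_t<q^{-b}}$ is piecewise syndetic.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that there is a constant $C$ with the following property. For every positive integer $A$ there is an integer $N=N(A)$ such that for every $y\in I$ we can find $t'\le N-A$, $y'\in I$ and $h>0$ with
\begin{equation}\label{41}
y',\ y'+h\in R_{t'}(y)\quad\text{and}\quad q^{-C}\le q^{N-t'}h\le1.
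\end{equation}

Assume (a). Changing the sign of $u_0$ if needed, we may suppose that the small numbers are positive. Choose $s$ for $u_0$ as in Lemma \ref{l41}, and take $N_0$ from Lemma \ref{l35} with $\lambda=q^{-s}$ and $l=0$. Given $A$, choose a $2k$-path $u_0,\ldots,u_t$ such that $u_t>0$ has scale $b\ge A+N_0$. For every $y\in I$, some $R_n(y)$ with $n\le N_0$ meets the interval $V$ of Lemma \ref{l41}. Hence \eqref{41} holds with
\begin{equation*}
h=u_t,\quad t'=n+s+t,\quad N=s+t+b\quad\text{and}\quad C=N_0+1.
\end{equation*}

Assume (b). Given $A$, take $b\ge A$ and a corresponding path. Let $S$ be the piecewise syndetic set and $l$ its constant. Choose $s$ for $u_0$, and take $N_0$ from Lemma \ref{l35} with $\lambda=q^{-s}$ and this $l$. There is a $t_0$ such that $S$ meets every block of $l+1$ consecutive integers in $[t_0-N_0-l,t_0]$. For $y\in I$, take $n\le N_0$ as in Lemma \ref{l35}, and then $0\le j\le l$ with $t:=t_0-n-j\in S$. The set $R_{n+j}(y)$ meets the interval $V$ belonging to $u_0,\ldots,u_t$. Hence \eqref{41} holds with
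\begin{equation*}
h=u_t,\quad t'=s+t_0,\quad N=s+t_0+b\quad\text{and}\quad C=2.
\end{equation*}

\emph{Step 2.} Fix a positive integer $j$ and an integer $\nu\ge q^{C+j}$. Put $A_0:=j$ and $A_i:=N(A_{i-1})$ for $1\le i\le\nu$. Let $T\ge A_\nu$ and $y\in I$.

We construct a $T$-step $m$-path from $y$. For $i=\nu,\ldots,1$ we insert a path given by \eqref{41}, with $A=A_{i-1}$, at the time $T+j-A_i$. It ends in $I$ by the time $T+j-A_{i-1}$. At all other times we stay in $I$. The resulting path has $\nu$ nonoverlapping detours, each contributing to \eqref{33} a term in $[q^{-C-j},q^{-j}]$. Since $y_T\in I$ and these terms have sum at least $1$,
\begin{equation}\label{42}
R_T(y)\cap[1/2,\ 1/2+q^{-j}]\ne\varnothing.
\end{equation}

\emph{Step 3.} The numbers $y+c+d$ with $y\in I$ and $d\in\set{0,\ldots,m}$ fill the interval $[c-1/2,\,c+m+1/2]$. Its endpoints are positive, and their ratio exceeds $q$ because $qc=c+m/2$. Hence every sufficiently large real number $x$ satisfies
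\begin{equation*}
x+c=q^T(y+c+d)
\end{equation*}
with such $y,d$ and some $T\ge A_\nu$. By \eqref{32} we then have $R_T(y)\subset x-X^m(q)$. Thus \eqref{42} shows that $X^m(q)$ meets $[x-1/2-q^{-j},\,x-1/2]$. Therefore $L^m(q)\le q^{-j}$ for every $j$.
\end{proof}

Since $q>G_{2k}$, a $2k$-path may avoid the forks forever, and we do not know that the forks split for $M=2k$. We shall see that if they do not, then some wild number has very small digits. The next lemma deals with that case.

\begin{lemma}\label{l43}
Let $k\ge4$. Assume that a wild number $\gamma_0\in Y^{2k-1}(q)$ starts an infinite sequence \eqref{34} with $\abs{q\gamma_{n-1}-\gamma_n}\le2$ for all $n\ge1$. Then $L^m(q)=0$.
\end{lemma}

\begin{proof}
Write $\gamma_0=P(q)$, where $P$ has degree less than $s$ and height at most $2k-1$, and put $e_n:=q\gamma_{n-1}-\gamma_n$. For any $a\ge s$ the numbers
\begin{equation*}
u_t:=\gamma_{t+a}-\gamma_t,\quad t=0,1,\ldots
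\end{equation*}
are nonzero because $\gamma_0$ is wild. They form a $2k$-path because their digits have modulus at most $4\le k$. Moreover,
\begin{equation*}
u_0=q^aP(q)-\sum_{i=1}^ae_iq^{a-i}-P(q)\in Y^m(q),
\end{equation*}
because all coefficients have modulus at most $(2k-1)+2=m$.

By Birkhoff's theorem (see \cite[Chapter 1]{Furstenberg}), the closure of the shifts of $(\gamma_n)$ in the compact space $[-2,2]^{\mathbb N}$ contains a uniformly recurrent sequence $(g_n)$. This means that its shifts return to each of its neighborhoods with bounded gaps.

If $g_{n+a}=g_n$ for some $n\ge0$ and $a\ge s$, then $\inf_t\abs{u_t}=0$ for this $a$, and Proposition \ref{p42} (a) applies.

Otherwise $g_0,g_s,g_{2s},\ldots$ are distinct and bounded. Hence for arbitrarily large $b$ there are $n\ge0$, $a\ge s$ and a sign such that
\begin{equation*}
q^{-b-2}<\pm(g_{t+a}-g_t)<q^{-b}
\end{equation*}
holds for $t=n$. By uniform recurrence it holds for an infinite set of indices $t$ with bounded gaps. Since $(g_n)$ is a limit of shifts of $(\gamma_n)$, every finite part of this set has a translate on which $q^{-b-2}<\pm u_t<q^{-b}$. Thus Proposition \ref{p42} (b) applies.
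\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
Let $k\ge4$. In this proof all paths and forks refer to $M=2k$, and $\sigma=1/(q-1)$. We may assume that the hypothesis of Lemma \ref{l43} fails.
\medskip

\emph{Step 1.} We claim that for every wild $\gamma\in Y^{2k-1}(q)$ there is an integer $H(\gamma)$ with the following property: if $v,v'\in B$ and $v-v'=\gamma$, then an admissible path of at most $H(\gamma)$ steps leads from one of $v,v'$ to a fork.

Otherwise there are such pairs starting arbitrarily long admissible paths without forks. By \eqref{35} and Lemma \ref{l31} (ii), all terms of these paths after the first lie in $(-\sigma,\sigma)$. Passing to a limit, we get infinite paths $(v_n)$ and $(v_n')$ with $v_0,v_0'\in B$, $v_0-v_0'=\gamma$ and $\abs{v_n},\abs{v_n'}\le\sigma$ for $n\ge1$. Their first digits have modulus at most $k-1$ by \eqref{35}. Their other digits have modulus at most $(q+1)\sigma<2$, and hence at most $1$. Then $\gamma_n:=v_{n+1}-v_{n+1}'$ satisfies the hypothesis of Lemma \ref{l43}, a contradiction.
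\medskip

\emph{Step 2.} We show that the forks split. Given a fork $x$, Lemma \ref{l32} provides two paths with endpoints $v,v'\in B$. Their difference is wild and lies in a fixed finite subset of $Y^{2k-1}(q)$. By Step 1 one of them, say $v$, leads to a fork in a bounded number of steps. We apply Lemma \ref{l32} to this new fork, and we continue the path through $v'$ inside $B$ up to the same time.

We now have three admissible paths from $x$, of the same bounded length, with endpoints in $B$. The corresponding digits of any two of them differ by at most $2k-1$, by Lemma \ref{l32} and \eqref{35}. So the pairwise differences of the endpoints are wild and lie in a fixed finite subset of $Y^{2k-1}(q)$. By Step 1, at least two of the three endpoints lead to forks in a bounded number of steps. This gives the two required paths.
\medskip

\emph{Step 3.} Every $x$ with $\sigma\le qx\le1-\sigma$ is a fork, with children $qx$ and $qx-1$. Since $Y^m(q)$ is dense by \eqref{11}, it contains a fork $u_0$. By Proposition \ref{p33}, for every small $\lambda>0$ some $2k$-path leads from $u_0$ into $[\lambda,2\lambda]$. Hence $L^m(q)=0$ by Proposition \ref{p42} (a).
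\end{proof}

\section{Proof of Theorem \ref{t13}}\label{s5}

By Proposition \ref{p12} (ii) we may assume that $q>k+1$. Condition \eqref{13} is equivalent to
\begin{equation*}
1-c_{2k}=\frac{q-k-1}{q-1}<\frac q{q^2+1}.
\end{equation*}
It implies $q-k-1<q/(q+1)$, that is, $q<G_m$. Thus \eqref{12} and \eqref{31} hold, and Proposition \ref{p42} is available. We take $M=2k$ and choose $\sigma$ strictly between $1-c_{2k}$ and $q/(q^2+1)$. Lemma \ref{l31} (i)--(iii) and Proposition \ref{p33} hold for this choice, since they only use $\max\set{0,1-c_{2k}}<\sigma<1/2$.

Consider an infinite path $(y_n)$ in $[-\sigma,\sigma]$. Its digits $e_n$ lie in $\set{-1,0,1}$ because $(q+1)\sigma<2$. Since
\begin{equation*}
\abs{qe_n+e_{n+1}}=\abs{q^2y_{n-1}-y_{n+1}}\le(q^2+1)\sigma<q,
\end{equation*}
every nonzero digit is followed by its negative. So the digits eventually have period $2$, and the same is true of $y_n=\sum_{i\ge1}e_{n+i}q^{-i}$.

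It follows that for every wild $\gamma$ there is an $H(\gamma)$ such that, of any two points of $K$ differing by $\gamma$, one leads to a fork in at most $H(\gamma)$ steps. Otherwise Lemma \ref{l31} (iii) and a passage to the limit would give two infinite admissible paths, initially differing by $\gamma$, which lie in $[-\sigma,\sigma]$ from time $n_0$ on. Their difference would be eventually periodic, contradicting the wildness of $\gamma$.

The children of a fork differ by the wild number $1$, so one of them leads to a fork in a bounded number of steps. Take the two children of this new fork, and continue the other branch admissibly up to the same time. These three points have pairwise wild differences, taken from a fixed finite set. Hence two of them lead to forks in a bounded number of steps, and the forks split. Step 3 of the preceding proof now gives $L^m(q)=0$.\qed

\section{Open problems}\label{s6}

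\begin{enumerate}
\item Can ``almost Pisot'' be replaced by ``Pisot'' in Theorem \ref{t11}? Apart from the fact that $q$ is not a Pisot number, the hypothesis is only used to produce wild differences in Lemma \ref{l32}.
\item Does Theorem \ref{t11} hold for $m=3,5,7$? When $q$ is not an algebraic integer, the main obstacle is the digit bound $4\le k$ in Lemma \ref{l43}.
\item Is Komornik's conjecture true? For $m=1$ we have $k=0$, so that Lemma \ref{l41} allows no further change of digits after the initial block.
\end{enumerate}

\end{document}
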